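\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathcal]{euscript}

\newcommand{\bydef}{:=}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Falg}{\FF_{\mathrm{alg}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frso}{\mathfrak{so}}
\newcommand{\Cs}{\mathbf{C}}
\newcommand{\Gs}{\mathbf{G}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Hs}{\mathbf{H}}
\newcommand{\Ps}{\mathbf{P}}
\newcommand{\Ss}{\mathbf{S}}
\newcommand{\Ts}{\mathbf{T}}
\newcommand{\Us}{\mathbf{U}}
\newcommand{\Zs}{\mathbf{Z}}
\newcommand{\SLs}{\mathbf{SL}}
\newcommand{\GLs}{\mathbf{GL}}
\newcommand{\Spins}{\mathbf{Spin}}
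\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\Hc}{\mathrm{H}}
\newcommand{\wb}[1]{\overline{#1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\AAut}{\mathbf{Aut}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Outer automorphisms of simple Lie algebras of type $E_6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 17B40; Secondary 17B25, 17B70, 20G41, 11E72}
\keywords{Outer automorphism, Tits class, triality, Albert algebra, graded algebra, Rost invariant}

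\begin{abstract}
A central simple Lie algebra of type $E_6$ over a field of characteristic $0$ can have an outer automorphism only if its Tits class vanishes. We prove the converse for every such algebra that admits a nontrivial group grading, and whenever the order of the Rost invariant is not divisible by $6$. In all cases, the converse holds over an extension of degree $1$ or $3$. We also show that outer automorphisms need not include an involution.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cL$ be a finite-dimensional central simple Lie algebra over a field $\FF$ of characteristic $0$, and let $\Gs$ be the corresponding adjoint group. There is a short exact sequence of affine group schemes
\begin{equation}\label{eq:exact}
\mathbf{1}\longrightarrow\Gs\longrightarrow\AAut_\FF(\cL)\stackrel{\pi}{\longrightarrow}\AAut(\mathrm{Dyn})\longrightarrow\mathbf{1},
\end{equation}
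where $\mathrm{Dyn}$ is the Dynkin diagram with its Galois action. An automorphism of $\cL$ is \emph{outer} if its image under $\pi$ is not trivial. Unless $\FF$ is algebraically closed, $\pi$ may fail to be surjective on $\FF$-points, and it is a basic problem to find the image.

This problem arises in the classification of gradings. For instance, Elduque and Kochetov \cite{EK18} use the image of $\pi$ for each real form of type $D_4$ to decide which matrix gradings become isomorphic on the Lie algebra. For $\frso_{4,4}(\RR)$ it is all of $S_3$, while for $\frso_{6,2}(\RR)$ it has order $2$. The difference is accounted for by the \emph{Tits class} $t_\Gs$, a Galois cohomology class of degree $2$ that is fixed by every automorphism.

Garibaldi \cite{Gar12} asked whether the image of $\pi$ is always the full stabilizer of $t_\Gs$, and showed that this is so for inner types. Garibaldi and Petersson \cite{GP16} proved it for trialitarian $D_4$. Qu\'eguiner-Mathieu and Tignol \cite{QT18} settled the classical outer types: the answer is positive for ${}^2A_n$ if $n$ is even or $n=5$, and negative for the other ${}^2A_n$ and for ${}^2D_n$. This leaves one type, ${}^2E_6$, for which the question is, to our knowledge, open. Here it takes the following form: \emph{if $t_\Gs=0$, does $\cL$ have an outer automorphism?}

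Suppose that $\cL$ has type $E_6$ and $t_\Gs=0$. Then $\cL$ has a \emph{Rost invariant} $r(\cL)$, whose order divides $12$. We will prove that $\cL$ has an outer automorphism in each of the following cases:
\begin{itemize}
\item the order of $r(\cL)$ is not divisible by $3$ (Theorem~\ref{th:reduced});
\item the order of $r(\cL)$ is odd (Theorem~\ref{th:odd});
\item $\cL$ admits a nontrivial grading by some group (Theorem~\ref{th:graded}).
\end{itemize}
Moreover, $\cL$ always acquires an outer automorphism over an extension of degree $1$ or $3$ (Theorem~\ref{th:cubic}). Since it also acquires one over a quadratic extension, there is no further obstruction that could be detected by restriction and corestriction. On the other hand, outer automorphisms may exist while outer involutions do not (Theorem~\ref{th:no_involution}).

These results stop short of a complete answer over every field. We do not know what happens over $\FF$ itself if $r(\cL)$ has order $6$ or $12$ and $\cL$ has no nontrivial grading. A counterexample there would answer in the negative Serre's question on torsors with a zero-cycle of degree $1$ (Remark~\ref{rem:Serre}).

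Our method is to find a subgroup of type $D_4$ in $\Gs$ and to reduce the problem, using triality, to the existence of a similitude with prescribed multipliers. Several ingredients come from elsewhere. Intersecting a parabolic subgroup with its Galois conjugate is a classical device (see \cite[Chapter~6]{PR}). Groups of quaternion classes like those in Section~\ref{s:D4} appear in \cite{QT15} and, for type $E_7$, in \cite{Pet17}. Descent from extensions of odd degree relies on the norm principle of Gille and Merkurjev \cite{Gil97,Mer96}. The example in the last section is a loop algebra in the sense of \cite{GiP}.

The paper is organized as follows. Section~\ref{s:preliminaries} collects the background. Section~\ref{s:D4} constructs the similitudes for type $D_4$. Section~\ref{s:lifting} shows how they lift to outer automorphisms for type $E_6$, and Section~\ref{s:existence} derives the existence theorems. Section~\ref{s:gradings} treats graded algebras and outer involutions.

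\section{Preliminaries}\label{s:preliminaries}

Throughout, $\FF$ has characteristic $0$ and $\Falg$ is an algebraic closure. We write $(a)\in\Hc^1(\FF,\bmu_2)$ for the class of $a\in\FF^\times$, and $(a,b)=(a)\cup(b)$ for the class of a quaternion algebra. Cohomology groups with abelian coefficients are written additively. We denote by $\FF_{(2)}$ the fixed field of a Sylow $2$-subgroup of $\Gal(\Falg/\FF)$. It is a union of extensions of odd degree, and every cubic polynomial over it has a root.

\subsection{Tits classes and multipliers}

Let $\Ss$ be a simply connected semisimple group with center $\Zs$, and let $\wb{\Ss}=\Ss/\Zs$. The connecting homomorphism
\[
\delta\colon\wb{\Ss}(\FF)\to\Hc^1(\FF,\Zs)
\]
sends $\bar g$ to the class of $\sigma\mapsto g^{-1}\sigma(g)$, where $g\in\Ss(\Falg)$ lifts $\bar g$. We call $\delta(\bar g)$ the \emph{multiplier} of $\bar g$.

The Tits class $t_\Ss=t_{\wb{\Ss}}\in\Hc^2(\FF,\Zs)$ vanishes for quasi-split groups. If $\Ss$ is obtained from a group $\Ss_0$ with trivial Tits class by twisting with a cocycle in $\wb{\Ss}_0$, then $t_\Ss$ is, up to sign, the class of the coboundary of any lift of this cocycle to $\Ss_0$ (see \cite[\S 31.A]{KMRT}).

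An element of $\wb{\Ss}(\FF)$ is \emph{$R$-trivial} if it is joined to $1$ by a rational curve over $\FF$. This holds, in particular, for the images of rational points under a homomorphism from a rational group. We will need the following \emph{norm principle} \cite[Th\'eor\`eme II.3.2]{Gil97} (see also \cite{Mer96}):
\begin{itemize}
\item[(NP)] If $\EE/\FF$ is finite and $\bar g\in\wb{\Ss}(\EE)$ is $R$-trivial, then $\Cor_{\EE/\FF}\delta(\bar g)$ belongs to $\delta\bigl(\wb{\Ss}(\FF)\bigr)$.
\end{itemize}

\subsection{Quaternion algebras}\label{ss:quaternions}

The following facts are standard. For the first two, see \cite[Chapter III]{Lam} and \cite[\S 16]{KMRT}. The third is in \cite{MS}.
\begin{itemize}
\item[(Q1)] If the tensor product of two quaternion division algebras is not a division algebra, then they have a common quadratic subfield. A $6$-dimensional quadratic form of trivial discriminant is isotropic if its Clifford invariant has index at most $2$.
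\item[(Q2)] If $(a,u)=(a',u')$, then this class equals $(a,b)=(a',b)$ for some $b\in\FF^\times$.
\item[(Q3)] An element $n\in\FF^\times$ is a reduced norm of a quaternion algebra $D$ if and only if $(n)\cup[D]=0$ in $\Hc^3(\FF,\bmu_2)$.
\end{itemize}

\subsection{Groups of type $D_4$}\label{ss:D4}

Let $\Ss$ be simply connected of type $D_4$. The Galois action on its three $8$-dimensional representations defines a cubic \'etale algebra $\LL$, and $\Zs$ is the kernel of the norm $R_{\LL/\FF}\bmu_2\to\bmu_2$. Hence $\Hc^i(\FF,\Zs)$ is the kernel of the corestriction on $\Hc^i(\LL,\bmu_2)$. Multipliers thus become elements of $\LL^\times/\LL^{\times2}$, and $t_\Ss$ becomes the class in $\Br(\LL)$ of the trialitarian algebra of $\Ss$ (see \cite[\S 44]{KMRT}). If $\LL=\FF\times\FF\times\FF$, then $t_\Ss=([A_1],[A_2],[A_3])$, where $\Ss\simeq\Spins(A_i,\sigma_i)$ for algebras $A_i$ of degree $8$ with orthogonal involutions $\sigma_i$, and the Clifford algebra of each is the product of the other two.

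Consider the homomorphism $\SLs_2^4=\Spins_4\times\Spins_4\to\Spins_8$, with the factors numbered $0,1,2,3$ and natural modules $V_0,\ldots,V_3$. The three $8$-dimensional representations restrict to
\[
(V_0\otimes V_i)\oplus(V_j\otimes V_l),\qquad\{i,j,l\}=\{1,2,3\}.
\]
So an element $(\varepsilon_0,\ldots,\varepsilon_3)\in\bmu_2^4$ maps to the center if and only if $\varepsilon_0\varepsilon_1\varepsilon_2\varepsilon_3=1$, and then it acts on the $i$-th representation as $\varepsilon_0\varepsilon_i$.

Suppose $\Ss$ receives an $\FF$-form of this homomorphism in which the factor $0$ is defined over $\FF$:
\begin{equation}\label{eq:A1}
\SLs_1(D_0)\times R_{\LL/\FF}\SLs_1(D)\longrightarrow\Ss,
\end{equation}
where $D_0$ and $D$ are quaternion algebras over $\FF$ and $\LL$, respectively. The decomposition above shows that
\begin{equation}\label{eq:Tits_A1}
t_\Ss=[D_0\otimes\LL]+[D]\quad\text{in }\Br(\LL).
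\end{equation}
Let $d_0\in D_0^\times$ and $d\in D^\times$ be such that $\Nrd(d_0)\,N_{\LL/\FF}(\Nrd d)$ is a square. Over $\Falg$, divide each of the four components of $(d_0,d)$ by a square root of its reduced norm. The Galois group multiplies the resulting element of $\SLs_2^4$ by signs whose product is $1$. Hence we obtain $\bar g\in\wb{\Ss}(\FF)$ with
\begin{equation}\label{eq:mult_A1}
\delta(\bar g)=\Nrd(d_0)\Nrd(d)\quad\text{in }\LL^\times/\LL^{\times2}.
\end{equation}

\subsection{Type $E_6$ and Albert algebras}\label{ss:E6}

Let $\cL$ and $\Gs$ be of type $E_6$. We identify $\AAut_\FF(\cL)$ with $\AAut(\Gs)$. Let $\KK$ be the extension of degree $1$ or $2$ over which $\Gs$ becomes of inner type. The center $\bmu$ of the simply connected cover is a form of $\bmu_3$, and outer automorphisms invert it. Hence an outer automorphism forces $t_\Gs=0$.

If $t_\Gs=0$, then there is an Albert algebra $\cJ$ over $\KK$, with cubic norm $N$, such that $\Gs_\KK$ is the group of similarities of $N$ modulo scalars, and its simply connected cover is the group of isometries of $N$ (see \cite{Tits}, \cite{Gar01}). Taking the inverse of the adjoint with respect to the trace form gives an outer involution $\iota$ of $\Gs_\KK$, whose centralizer is $\AAut(\cJ)$. This solves our problem if $\KK=\FF$, so \emph{from now on $\KK=\FF(\sqrt{k})$ is a quadratic extension}.

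We say that $\cL$ is \emph{reduced} if $N$ has a nontrivial zero. Then $\cJ$ contains a frame of three orthogonal idempotents, and $\Gs_\KK$ has a parabolic subgroup whose Levi factor has type $D_4$.

\begin{lemma}\label{lm:reduced}
Assume $t_\Gs=0$. Suppose that, over some tower of quadratic extensions of $\KK$, the group $\Gs$ contains $\bmu_p$ for a prime $p\ne3$ (for example, it contains $\Gm$). Then $\cL$ is reduced.
\end{lemma}

\begin{proof}
The subgroup $\bmu_p$ lifts to the simply connected cover, so it acts nontrivially on $\cJ$ and preserves $N$. If $x$ has weight $i\ne0$ in $\ZZ_p$, then $3i\ne0$ and hence $N(x)=0$. Finally, a cubic form with a nontrivial zero over a quadratic extension has one over the base field.
\end{proof}

If $t_\Gs=0$, then $\Gs$ is the twist of a quasi-split group by a torsor under its simply connected cover. The Rost invariant $r(\cL)\in\Hc^3(\FF,\QQ/\ZZ(2))$ of this torsor has order dividing $12$. We will use two facts about it.
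\begin{itemize}
\item[(R1)] The order of $r(\cL)$ is prime to $3$ if and only if $\cL$ is reduced. Indeed, over $\KK$ its $3$-primary part is, up to sign, the invariant $g_3(\cJ)$, which vanishes exactly for reduced Albert algebras (see \cite[\S 40]{KMRT}).
\item[(R2)] The order of $r(\cL)$ is odd if and only if $\Gs$ is quasi-split over $\FF_{(2)}$. Indeed, the Rost invariant has trivial kernel for quasi-split groups of type $E_6$ \cite{Gar01,Che03}.
\end{itemize}

\section{Similitudes for groups of type $D_4$}\label{s:D4}

In this section, $\Ss$ is simply connected of type $D_4$ and its Tits class is split by $\KK=\FF(\sqrt{k})$. We look for $\bar g\in\wb{\Ss}(\FF)$ satisfying
\begin{equation}\label{eq:goal}
(k)\cup\delta(\bar g)=t_\Ss.
\end{equation}
If $\LL$ is split, this asks for a proper similitude whose multipliers $m_i$ on the three algebras with involution satisfy $[A_i]=(k,m_i)$, $i=1,2,3$.

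\subsection{Inner type}

The key step is a statement about reduced norms.

\begin{lemma}\label{lm:norms}
Let $D_0,\ldots,D_3$ be quaternion algebras over $\FF$ whose classes add up to $0$, and suppose that $\KK$ splits $q_i\bydef[D_0]+[D_i]$ for $i=1,2,3$. Then there exist $n_p\in\Nrd(D_p^\times)$, $p=0,\ldots,3$, such that $n_0n_1n_2n_3$ is a square and $q_i=(k,n_0n_i)$ for $i=1,2,3$.
\end{lemma}

\begin{proof}
If $\KK$ splits $D_0$, write $[D_p]=(k,e_p)$ with $e_3=e_0e_1e_2$, and take $n_p=-e_p$. So we may assume that $D_0$ is a division algebra.

Let $i\in\{1,2\}$. Both $q_i$ and $[D_0]+q_i$ are quaternion classes. By (Q1), there is a nonzero pure quaternion $x_i\in D_0$ such that $\FF(x_i)$ splits $q_i$ (if $q_i=0$, any $x_i$ will do). Put $a_i=x_i^2$. By (Q2), there exists $b_i\in\FF^\times$ with
\[
q_i=(a_i,b_i)=(k,b_i).
\]
The space of pure quaternions has dimension $3$, so it contains some $y\ne0$ that anticommutes with both $x_1$ and $x_2$. Put $e=y^2$. Then $[D_0]=(a_i,e)$ and $[D_i]=(a_i,eb_i)$. Hence $n_0\bydef-e$ is a reduced norm of $D_0$, and $n_i\bydef-eb_i$ is a reduced norm of $D_i$, for $i=1,2$.

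Now put $b_3=b_1b_2$ and $n_3=-eb_3$. Then $q_3=q_1+q_2=(k,b_3)$ and $n_0n_1n_2n_3$ is a square. It remains to show that $n_3$ is a reduced norm of $D_3$. Since $(-e)\cup[D_0]=0$ and $(-b)\cup(b)=0$, we have, for any $b\in\FF^\times$,
\[
(-eb)\cup\bigl([D_0]+(k,b)\bigr)=(b)\cup\bigl([D_0]+(e,k)\bigr).
\]
By (Q3), the left-hand side vanishes for $b=b_1$ and for $b=b_2$. The right-hand side is additive in $(b)$, so both sides vanish for $b=b_3$. Thus $(n_3)\cup[D_3]=0$, and (Q3) completes the proof.
\end{proof}

\begin{theorem}\label{th:innerD4}
Let $\Ss$ be simply connected of inner type $D_4$, with Tits class split by $\KK$. Then Equation~\eqref{eq:goal} has a solution $\bar g\in\wb{\Ss}(\FF)$.
\end{theorem}

\begin{proof}
Each $A_i$ has index at most $2$. If all three are split, take $\bar g=1$. Otherwise we may assume $A_1=M_4(Q)$, where $Q$ is a quaternion division algebra. Then $\sigma_1$ is adjoint to a skew-hermitian form $h$ of rank $4$ over $Q$, with trivial discriminant.

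Write $h=\langle q\rangle\perp h'$, where $q$ is a pure quaternion, and let $\MM=\FF(q)$. Choose $j\in Q^\times$ anticommuting with $q$ and write $h=h_1+jh_2$, where $h_1$ and $h_2$ take values in $\MM$. Then $h_2$ is a symmetric $\MM$-bilinear form of dimension $8$, and $\sigma_1$ becomes adjoint to $h_2$ over $\MM$ (see \cite[Chapter 10, \S 3]{Sch}). The summand $\langle q\rangle$ contributes a hyperbolic plane to $h_2$. Hence $h'$ contributes a $6$-dimensional form with trivial discriminant and Clifford invariant $[A_2\otimes\MM]$. By (Q1), this form has an isotropic vector $w$, which means that $h'(w,w)\in\FF q$.

If $h'(w,w)=0$, then $h'$ contains a hyperbolic plane, which is isometric to $\langle q,-q\rangle$. In either case,
\[
h\simeq\langle q,\lambda q\rangle\perp h''\quad\text{for some }\lambda\in\FF^\times,
\]
and both summands have rank $2$ and trivial discriminant. The spin group of each summand is therefore a product of two norm one groups of quaternion algebras over $\FF$ (see \cite[\S 15.B]{KMRT}). This gives a homomorphism \eqref{eq:A1} with $D=D_1\times D_2\times D_3$.

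By \eqref{eq:Tits_A1}, $[A_i]=[D_0]+[D_i]$. Since the $[A_i]$ add up to $0$, so do the four classes $[D_p]$. Let $n_p$ be as in Lemma~\ref{lm:norms}. Equation~\eqref{eq:mult_A1} gives $\bar g$ with multiplier $(n_0n_1,n_0n_2,n_0n_3)$, as required.
\end{proof}

\subsection{Groups with a split root subgroup}

By a \emph{split root subgroup} we mean an $\FF$-subgroup isomorphic to $\SLs_2$ that, over $\Falg$, is generated by two opposite root groups. In the next result $\LL$ is arbitrary.

\begin{proposition}\label{pr:isotropicD4}
Let $\Ss$ be simply connected of type $D_4$, with Tits class split by $\KK$. If $\Ss$ has a split root subgroup, then Equation~\eqref{eq:goal} has an $R$-trivial solution.
\end{proposition}

\begin{proof}
The root subgroup and its centralizer give a homomorphism \eqref{eq:A1} with $D_0=M_2(\FF)$. Hence $t_\Ss=[D]=(k,u)$ for some $u\in\LL^\times$, and
\[
(k,N_{\LL/\FF}u)=\Cor_{\LL/\FF}t_\Ss=0.
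\]
For $d\in D^\times$, put $d_0=\diag(1,N_{\LL/\FF}\Nrd d)$. The construction of Subsection~\ref{ss:D4} then defines a homomorphism $R_{\LL/\FF}\GLs_1(D)\to\wb{\Ss}$ from a rational group. Choose $d$ with $\Nrd d=-u$. By \eqref{eq:mult_A1}, its image $\bar g$ has multiplier $u\,N_{\LL/\FF}(u)$, so $(k)\cup\delta(\bar g)=(k,u)=t_\Ss$.
\end{proof}

\section{Lifting from type $D_4$ to type $E_6$}\label{s:lifting}

\subsection{Subgroups of type $D_4$}\label{ss:subgroups}

Let $\cJ_s$ be the split Albert algebra, realized as the hermitian $3\times3$ matrices over the split Cayley algebra. Let $\Gs_s$ and $\iota$ be the associated group and involution. Denote by $\Ss_s\simeq\Spins_8$ the subgroup of $\AAut(\cJ_s)$ that fixes the diagonal matrices, and by $\Ts_s$ the image in $\Gs_s$ of the Jordan operators $U_x$, with $x=\diag(x_1,x_2,x_3)$ invertible. We recall the structure of these groups (see \cite{Jac} and \cite[\S 38]{KMRT}):
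\begin{itemize}
\item $\Ts_s\simeq\Gm^3/\Gm$, and its nonzero weights on the Lie algebra are the $x_i/x_j$, which form a root system of type $A_2$. Its inverse image in the simply connected cover is the torus $x_1x_2x_3=1$.
\item The centralizer of $\Ts_s$ is the Levi subgroup $\Hs_s=\Ss_s\Ts_s$. The intersection $\Ss_s\cap\Ts_s$ is both the center of $\Ss_s$ and the $2$-torsion of $\Ts_s$.
\item $\iota$ centralizes $\Ss_s$ and inverts $\Ts_s$.
\item The normalizer of $\Hs_s$ in $\AAut(\Gs_s)$ is $\Hs_s\rtimes(S_3\times\langle\iota\rangle)$, where $S_3$ acts through permutation matrices. The group $S_3$ permutes the $x_i$ and acts on $\Ss_s$ by triality.
\end{itemize}

\begin{df}
A \emph{$D_4$-subgroup} of $\Gs$ is an $\FF$-subgroup $\Hs$ such that $(\Gs,\Hs)$ becomes isomorphic to $(\Gs_s,\Hs_s)$ over $\Falg$. We write $\Hs=\Ss\Ts$, where $\Ss$ is the derived group and $\Ts$ is the center, and put $\Zs=\Ss\cap\Ts$.
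\end{df}

The pair $(\Gs,\Hs)$ is a twist of $(\Gs_s,\Hs_s)$. Projecting the cocycle to $S_3\times\langle\iota\rangle$, we obtain the cubic algebra $\LL$ of $\Ss$ and the quadratic extension $\KK$. Let $(\Gs_0,\Hs_0)$, with $\Hs_0=\Ss_0\Ts_0$, be the twist of $(\Gs_s,\Hs_s)$ by this projection. Then $\iota$ is an $\FF$-automorphism of $\Gs_0$, so $t_{\Gs_0}=0$. Also $t_{\Ss_0}=0$, because $\Ss_0$ is the spin group of a twisted composition (see \cite[\S 2]{EK18}). Finally, $(\Gs,\Hs)$ is the twist of $(\Gs_0,\Hs_0)$ by a cocycle with values in $\Hs_0$. In particular, $\Ts=\Ts_0$.

Let $\partial\colon\Hc^1(\FF,\Ts)\to\Hc^2(\FF,\Zs)$ be the connecting map for the squaring isogeny of $\Ts$, and let $\nu\colon\Hc^1(\FF,\Zs)\to\Hc^1(\FF,\Ts)$ be induced by the inclusion.

\begin{lemma}\label{lm:torus}
Suppose that $\LL=\FF\times\Delta$, with $\Delta$ quadratic \'etale. Then $\partial$ is injective and $\partial\nu(\beta)=(k)\cup\beta$ for all $\beta\in\Hc^1(\FF,\Zs)$. If $\Delta\simeq\KK$, then $\Hc^1(\FF,\Ts)=0$.
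\end{lemma}

\begin{proof}
Let $\Us$ be the norm one torus of $\KK/\FF$. The transposition $(2,3)$ permutes the basis $x_2/x_1$, $x_3/x_1$ of the character group of $\Ts_s$, and $\iota$ acts as $-1$. Hence $\Ts\simeq R_{\Delta/\FF}(\Us_\Delta)$. By Shapiro's Lemma,
\[
\Hc^1(\FF,\Ts)=\Delta^\times/N\bigl((\KK\otimes\Delta)^\times\bigr).
\]
Under this identification, $\nu$ is the natural projection from $\Delta^\times/\Delta^{\times2}$, and $\partial$ sends $b$ to the quaternion class $(k,b)$. All assertions follow.
\end{proof}

\subsection{The obstruction class}

\begin{proposition}\label{pr:lifting}
Assume $t_\Gs=0$ and let $\Hs=\Ss\Ts$ be a $D_4$-subgroup of $\Gs$. There exists $c\in\Hc^1(\FF,\Ts)$ with the following properties:
\begin{enumerate}
\item $\partial c=t_\Ss$;
\item $c$ vanishes over $\KK$, so $2c=0$ and $\KK$ splits $t_\Ss$;
\item if $c=\nu\delta(\bar g)$ for some $\bar g\in\wb{\Ss}(\FF)$, then $\cL$ has an outer automorphism.
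\end{enumerate}
\end{proposition}

\begin{proof}
Write the cocycle in $\Hs_0$ that defines $(\Gs,\Hs)$ as $h_\sigma=s_\sigma u_\sigma$, where $s_\sigma\in\Ss_0(\Falg)$ and $u_\sigma\in\Ts(\Falg)$. The coboundaries of $s$ and $u$ take values in $\Zs$ and are inverse to each other, so both represent $t_\Ss$. Hence $c_\sigma\bydef u_\sigma^2$ is a cocycle, and its class $c$ satisfies (1).

Let $\widetilde{\Ts}$ be the inverse image of $\Ts$ in the simply connected cover, and lift $u_\sigma$ to $\tilde u_\sigma\in\widetilde{\Ts}(\Falg)$. The coboundary of $s\tilde u$ represents $\pm t_\Gs$, and the coboundary of $s$ has order dividing $2$. Therefore the coboundary of $\tilde u^2$ represents $\pm2t_\Gs=0$. In other words, $c$ lies in the kernel of the connecting map $\Hc^1(\FF,\Ts)\to\Hc^2(\FF,\bmu)$.

Over $\KK$, the torus $\Ts$ is $R_{\LL\otimes\KK/\KK}(\Gm)/\Gm$ and $\widetilde{\Ts}$ is the norm one subtorus of $R_{\LL\otimes\KK/\KK}(\Gm)$. The connecting map is then the usual identification of $\Hc^1(\KK,\Ts)$ with the subgroup of $\Br(\KK)$ split by $\LL\otimes\KK$, so it is injective. This proves (2).

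The points of $\AAut(\Gs)$ over $\Falg$ are those of $\AAut(\Gs_0)$, with the twisted Galois action $\sigma*x=h_\sigma\,\sigma(x)\,h_\sigma^{-1}$. Since $\iota$ centralizes $\Ss_0$ and inverts $\Ts$, we have
\[
\sigma*\iota=h_\sigma\,\iota\,h_\sigma^{-1}=c_\sigma\iota.
\]
Suppose $c=\nu\delta(\bar g)$. Lift $\bar g$ to $g\in\Ss(\Falg)$, so that $\sigma*g=gz_\sigma$ with $z_\sigma\in\Zs$. The cocycle $z_\sigma c_\sigma$ has class $2c=0$, so it equals $u\,\sigma(u)^{-1}$ for some $u\in\Ts(\Falg)$. Then
\[
\sigma*(gu\iota)=gz_\sigma\,\sigma(u)\,c_\sigma\iota=gu\iota
\]
for all $\sigma$. Thus $gu\iota$ is an outer automorphism defined over $\FF$.
\end{proof}

\subsection{Construction of $D_4$-subgroups}\label{ss:construction}

Assume $t_\Gs=0$. Let $X\subset\AAut(\Gs)$ be the variety of outer involutions whose centralizer has type $F_4$. Over $\Falg$, it is the conjugacy class of $\iota$. It can be identified, equivariantly, with the set of lines $[x]$ spanned by the invertible elements of $\cJ_s$. Here $\iota$ corresponds to $[1]$ and acts on $X$ by $[x]\mapsto[x^{-1}]$.

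A general element of $\cJ_s$ is conjugate, under $\AAut(\cJ_s)$, to a diagonal matrix $x$ with distinct entries. So a general pair in $X\times X$ is conjugate to $(\iota,U_x\iota)$. The connected centralizer of the product of these two involutions is $\Hs_s$, and their common connected centralizer is $\Ss_s$.

Two general elements of $\cJ_s$ generate a simple subalgebra of dimension $9$. Indeed, we may take the first one diagonal and the second with off-diagonal entries $1,1,w$, and then we obtain the hermitian matrices over the quadratic algebra generated by $w$. Hence there is a dense open subset $\Omega\subset X^3$, defined over $\FF$, consisting of triples that are conjugate to some $([1],[x],[y])$ with $x$ and $y$ generating such a subalgebra.

We know from Subsection~\ref{ss:E6} that $X(\KK)\ne\emptyset$. Since $R_{\KK/\FF}(\Gs_\KK)$ is unirational and acts transitively on $R_{\KK/\FF}(X_\KK)$, the pairs $(\varphi,\bar\varphi)$, with $\varphi\in X(\KK)$ and $\bar\varphi$ its Galois conjugate, are Zariski dense in $X\times X$. Fix $\varphi$ such that $(\varphi,\bar\varphi)$ is general in the sense above and lies in the projection of $\Omega$ to the last two factors. The Galois conjugate of $\varphi\bar\varphi$ is its inverse, so the connected centralizer of $\varphi\bar\varphi$ is defined over $\FF$. It is a $D_4$-subgroup, which we denote by $\Hs_\varphi=\Ss_\varphi\Ts_\varphi$.

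\begin{lemma}\label{lm:root_subgroup}
If $\Gs$ is quasi-split over $\FF_{(2)}$, then $\Ss_\varphi$ has a split root subgroup over $\FF_{(2)}$.
\end{lemma}

\begin{proof}
Put $\EE=\FF_{(2)}$. The group $\Gs_\EE$ is the twist of $\Gs_s$ by $\iota$ along $\KK\EE/\EE$. Since $\Gs(\EE)$ is dense in $\Gs$, we can choose this identification so that $(\iota,\varphi,\bar\varphi)\in\Omega$. If $\varphi$ corresponds to $[z]$, with $z\in\cJ_s\otimes\KK\EE$, then $\bar\varphi$ corresponds to $[\bar z^{-1}]$. Hence the subalgebra generated by $z$ and $\bar z$ descends to a simple subalgebra $\cJ'$ of dimension $9$ in $\cJ_s\otimes\EE$.

The cubic norm of $\cJ'$ is isotropic, because every cubic polynomial over $\EE$ has a root. So $\cJ'$ contains a frame. By the Coordinatization Theorem \cite[Chapter III]{Jac}, the inclusion $\cJ'\subset\cJ_s\otimes\EE$ comes from an inclusion $\mathcal{K}\subset\cC$ of a quadratic \'etale algebra in the split Cayley algebra $\cC$.

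The automorphisms of $\cC$ that fix $\mathcal{K}$ form the special unitary group of the hermitian $\mathcal{K}$-space $\mathcal{K}^\perp$. This space is isotropic, being of dimension $6$ in a hyperbolic quadratic space of dimension $8$. So the unitary group contains a split root subgroup. It is a long root subgroup in $\AAut(\cC)$ and in $\AAut(\cJ_s)$, hence a root subgroup in $\Gs$. It fixes $z$ and $\bar z$ and commutes with $\iota$, so it centralizes $\varphi$ and $\bar\varphi$. Therefore it lies in $\Ss_\varphi$.
\end{proof}

\section{Existence of outer automorphisms}\label{s:existence}

\subsection{The reduced case}

\begin{theorem}\label{th:reduced}
Let $\cL$ be a central simple Lie algebra of type $E_6$ with trivial Tits class. If $\cL$ is reduced or, equivalently, if the order of $r(\cL)$ is prime to $3$, then $\cL$ has an outer automorphism.
\end{theorem}

\begin{proof}
The parabolic subgroups with Levi factor of type $D_4$ form a single conjugacy class, which is defined over $\FF$ and is opposite to itself. Since $\cL$ is reduced, this variety has a $\KK$-point. As in Subsection~\ref{ss:construction}, we can choose a $\KK$-point $\Ps$ that is opposite to its Galois conjugate $\wb{\Ps}$. Then $\Hs=\Ps\cap\wb{\Ps}$ is a $D_4$-subgroup.

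The subgroup $\Ps$ determines a chamber for the root system $A_2$ of weights of $\Ts$. An element of the Galois group acts on this root system as $\rho$ if it fixes $\KK$, and as $-\rho$ otherwise, for some $\rho$ in the Weyl group $S_3$. In the first case it preserves the chamber, and in the second it sends the chamber to its opposite. Hence always $\rho=1$, so $\LL$ is split and $\Ss$ is of inner type.

Let $c$ be as in Proposition~\ref{pr:lifting}. Since $\KK$ splits $t_\Ss$, Theorem~\ref{th:innerD4} gives $\bar g\in\wb{\Ss}(\FF)$ with $(k)\cup\delta(\bar g)=t_\Ss$. By Lemma~\ref{lm:torus}, this says that $\partial\nu\delta(\bar g)=\partial c$, and hence $\nu\delta(\bar g)=c$. Part (3) of Proposition~\ref{pr:lifting} now applies.
\end{proof}

\begin{theorem}\label{th:cubic}
Let $\cL$ be a central simple Lie algebra of type $E_6$. Its Tits class is trivial if and only if $\cL$ has an outer automorphism over some extension of $\FF$ of degree $1$ or $2$ and also over some extension of degree $1$ or $3$.
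\end{theorem}

\begin{proof}
The Tits class is killed by $3$, so it is trivial if it becomes trivial over an extension of degree at most $2$. Conversely, if $t_\Gs=0$, then there is an outer automorphism over $\KK$. Let $\LL$ be the cubic algebra of $\Hs_\varphi$ and let $\EE$ be a factor of $\LL$ of degree $1$ or $3$. Over $\EE$, the Galois group acts on the characters of $\Ts_\varphi$ through a $2$-group. So this torus is split by a tower of quadratic extensions of $\KK\EE$. By Lemma~\ref{lm:reduced}, $\cL\otimes\EE$ is reduced, and Theorem~\ref{th:reduced} applies.
\end{proof}

\subsection{Rost invariants of odd order}

The next result complements Theorem~\ref{th:reduced}: it is new only when $\cJ$ is a division algebra.

\begin{theorem}\label{th:odd}
Let $\cL$ be a central simple Lie algebra of type $E_6$ with trivial Tits class. If $\cL$ becomes quasi-split over an extension of odd degree or, equivalently, if $r(\cL)$ has odd order, then $\cL$ has an outer automorphism.
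\end{theorem}

\begin{proof}
Take $\Hs=\Hs_\varphi$ and let $c$ be as in Proposition~\ref{pr:lifting}. By Lemma~\ref{lm:root_subgroup}, there is a finite extension $\EE/\FF$ of odd degree over which $\Ss$ has a split root subgroup and $\LL$ is not a field. Proposition~\ref{pr:isotropicD4} gives an $R$-trivial $\bar g\in\wb{\Ss}(\EE)$ that solves Equation~\eqref{eq:goal} over $\EE$. By Lemma~\ref{lm:torus}, $\nu\delta(\bar g)=c_\EE$.

By (NP), there exists $\bar g'\in\wb{\Ss}(\FF)$ with $\delta(\bar g')=\Cor_{\EE/\FF}\delta(\bar g)$. Since $2c=0$, we obtain
\[
\nu\delta(\bar g')=\Cor_{\EE/\FF}(c_\EE)=[\EE:\FF]\,c=c.
\]
Part (3) of Proposition~\ref{pr:lifting} completes the proof.
\end{proof}

To summarize:

\begin{corollary}
Let $\cL$ be a central simple Lie algebra of type $E_6$ with trivial Tits class. Then $\cL$ has an outer automorphism, except possibly when $r(\cL)$ has order $6$ or $12$. In particular, if $\Hc^3(\FF,\QQ/\ZZ(2))$ has no element of order $6$, then a central simple Lie algebra of type $E_6$ over $\FF$ has an outer automorphism if and only if its Tits class is trivial.\qed
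\end{corollary}

\begin{remark}\label{rem:Serre}
The outer automorphisms of $\cL$ are the $\FF$-points of a $\Gs$-torsor, namely, the nonidentity component of $\AAut_\FF(\cL)$. By Theorem~\ref{th:cubic}, this torsor has a zero-cycle of degree $1$ whenever $t_\Gs=0$. Serre \cite{Ser} asked whether a torsor under a connected group that has such a zero-cycle must have a rational point. A positive answer for adjoint groups of type $E_6$ would remove the exception in the corollary.
\end{remark}

\section{Gradings and outer automorphisms}\label{s:gradings}

\subsection{Graded Lie algebras of type $E_6$}

The support of a group grading on a simple Lie algebra generates an abelian group, and $\ZZ_p$-gradings on $\cL$ correspond to homomorphisms $\bmu_p\to\AAut_\FF(\cL)$ (see \cite[Chapter~1]{EKmon}). Hence $\cL$ admits a nontrivial group grading if and only if $\AAut_\FF(\cL)$ contains $\bmu_p$ for some prime $p$. For such algebras, the question in the Introduction has a complete answer.

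\begin{theorem}\label{th:graded}
Let $\cL$ be a central simple Lie algebra of type $E_6$ that admits a nontrivial group grading. Then $\cL$ has an outer automorphism if and only if its Tits class is trivial.
\end{theorem}

\begin{proof}
Assume $t_\Gs=0$ and let $\bmu_p\subset\AAut_\FF(\cL)$. If $\bmu_p$ is not contained in $\Gs$, then $p=2$ and we have an outer involution. If $\bmu_p\subset\Gs$ and $p\ne3$, we apply Lemma~\ref{lm:reduced} and Theorem~\ref{th:reduced}.

Let $\bmu_3\subset\Gs$ and let $\Cs$ be its connected centralizer. By the classification of automorphisms of finite order \cite[Chapter~8]{Kac}, the derived group of $\Cs$ has type $A_5$, $A_4\times A_1$, $D_5$, $A_2^3$ or $D_4$.

In the first three cases, the connected center of $\Cs$ is a torus of dimension $1$. It splits over an extension of $\KK$ of degree at most $2$, so Lemma~\ref{lm:reduced} and Theorem~\ref{th:reduced} apply again.

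In the case $A_2^3$, the center of $\Cs$ is our $\bmu_3$, and the center of each simple factor maps isomorphically onto it. Hence each factor is of inner type over its field of definition. Over $\FF_{(2)}$, one of the factors is defined over the ground field, the other two are defined over an extension of degree at most $2$, and all three are split over these fields. So $\Gs$ has relative rank at least $4$ over $\FF_{(2)}$. By \cite{Tits}, it is then quasi-split, and Theorem~\ref{th:odd} applies.

In the case $D_4$, the group $\Cs$ is a $D_4$-subgroup $\Ss\Ts$. The inclusion $\bmu_3\to\Ts$ corresponds to a Galois invariant homomorphism from the character group of $\Ts$ to $\ZZ_3$ that kills none of the weights $x_i/x_j$. There are exactly two homomorphisms that kill no such weight. They are interchanged by $\iota$ and by each transposition in $S_3$. Invariance therefore means that the discriminant algebra of $\LL$ is $\KK$. Let $\EE$ be a factor of $\LL$ of odd degree. Then $\LL\otimes\EE\simeq\EE\times\KK\EE$, so $\Hc^1(\EE,\Ts)=0$ by Lemma~\ref{lm:torus}. Thus the class $c$ of Proposition~\ref{pr:lifting} is killed by $[\EE:\FF]$ and by $2$. Hence $c=0$, and part (3) of that proposition applies with $\bar g=1$.
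\end{proof}

\subsection{An algebra without outer involutions}

For type $E_6$, an outer involution is the same as a $\ZZ_2$-grading that is not inner. For inner type, such a grading exists whenever the Tits class is trivial (Subsection~\ref{ss:E6}). We now show that this fails for outer type.

Let $\frg$ be the complex simple Lie algebra of type $E_6$. It has a fine grading $\frg=\bigoplus_{a\in\ZZ_4^3}\frg_a$ with universal group $\ZZ_4^3$ and $\frg_0=0$, whose diagonal group $Q\simeq\ZZ_4^3$ contains outer automorphisms \cite{DV} (see also \cite{DE}). We need three properties of this grading.
\begin{itemize}
\item Every automorphism that preserves all components belongs to $Q$, since the grading is fine (see \cite[\S 3]{EK23}).
\item Every element of order $2$ in $Q$ is a square, and hence is inner.
\item No nonzero homogeneous element is nilpotent. Otherwise the graded version of the Jacobson--Morozov Theorem would give a nonzero element in $\frg_0$.
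\end{itemize}

Put $\EE=\CC((s_1))((s_2))((s_3))$ and $\FF=\CC((s_1^4))((s_2^4))((s_3^4))$, and write $s^m=s_1^{m_1}s_2^{m_2}s_3^{m_3}$ for $m\in\ZZ^3$. The subspace $\FF s^m$ depends only on the class of $m$ in $\ZZ_4^3$, so we can define
\[
\cL\bydef\bigoplus_{a\in\ZZ_4^3}\frg_a\otimes_\CC\FF s^a\subset\frg\otimes_\CC\EE.
\]
This is an $\FF$-form of $\frg\otimes_\CC\EE$.

\begin{theorem}\label{th:no_involution}
The Lie algebra $\cL$ has type ${}^2E_6$ and trivial Tits class. It has outer automorphisms of order $4$, but no outer automorphism of order $2$.
\end{theorem}

\begin{proof}
The algebra $\cL$ is the twist of $\frg\otimes\FF$ by an isomorphism $\Gal(\EE/\FF)\to Q$, so it is of outer type. The group $Q$ acts on $\cL$ by $\FF$-automorphisms. This gives outer automorphisms of order $4$, and hence the Tits class is trivial.

Let $v\colon\EE^\times\to\ZZ^3$ be the standard valuation, with valuation ring $\mathcal{O}$. Extend $v$ to $\frg\otimes\EE$ by taking the minimum over the coordinates in a basis of $\frg$. If $0\ne x\in\cL$ and $m=v(x)$, then the leading term of $x$ is $x_0\otimes s^m$, where $x_0\ne0$ is homogeneous of degree $m$ modulo $4$. Write
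\[
\det(\lambda-\ad x)=\sum_i c_i(x)\lambda^{78-i}.
\]
Then $v(c_i(x))\ge im$ for all $i$. Equality holds for some $i>0$, because $x_0$ is not nilpotent. Thus $v(x)$ is determined by the characteristic polynomial of $\ad x$, and every $\psi\in\Aut_\FF(\cL)$ preserves $v$ on $\cL$.

Apply this to the elements $y\otimes s^a$ with $y\in\frg_a$. We see that the extension of $\psi$ to $\frg\otimes\EE$ maps $y\otimes1$ into $\frg\otimes\mathcal{O}$, with residue in $\frg_a$. The same holds for $\psi^{-1}$. Hence $\psi$ is an automorphism of $\frg\otimes\mathcal{O}$ whose reduction $\bar\psi$ preserves all $\frg_a$, and so $\bar\psi\in Q$.

Since $\operatorname{Spec}\mathcal{O}$ is connected, $\psi$ and $\bar\psi$ have the same image under the map $\pi$ in \eqref{eq:exact}. If $\psi^2=1$, then $\bar\psi^2=1$, so $\bar\psi$ is inner, and therefore $\psi$ is not outer.
\end{proof}

\end{document}
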